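\documentclass[twocolumn,pra,amsmath]{revtex4-1}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\dagger}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\non}{\nonumber}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Time-Local Quantum State Diffusion for Arbitrary Multilevel Systems:
Existence, Termination and Divergence of the O-Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A driven system with finitely many levels, coupled to a bosonic vacuum through
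an arbitrary operator, is studied within non-Markovian quantum state diffusion
(QSD). We prove that an exact time-local QSD equation holds with probability
one, simultaneously at all times outside a deterministic singular set. For
analytic driving, three algebraic rules give the minimal set of basis operators
of the O-operator at each order in the noise. The noise expansion terminates
for all spectral densities and switching functions if and only if the model is
an orthogonal sum of a pure-dephasing part and an excitation-conserving part.
For every other model it diverges with positive probability in a generic bath
with continuous spectrum. For the spin-boson model and the transversely driven
high-spin model it does so in every stationary bath whose spectral density is
positive on an interval.
\end{abstract}

\maketitle

\section{Introduction}

Cascade emission, collective decay and laser-controlled interference all
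involve several atomic levels exchanging quanta with a field. When the field
has memory, the non-Markovian quantum state diffusion (QSD) equation
\cite{Diosi97,Diosi98,Strunz99} describes such processes exactly by random pure
states. The equation contains a functional derivative with respect to the
noise. It becomes time-local when this derivative is replaced by a system
operator, the O-operator, which is usually sought as a power series in the
noise \cite{Yu99}. A model is regarded as exactly solved when the series
terminates.

Terminating O-operators have been found one family at a time. After the
two-level \cite{Diosi98} and three-level \cite{Jing10} atoms, Jing, Zhao, You
and Yu \cite{Jing12} treated spins of any size, ladders, and a class of driven
atoms with multiple transitions. Their work is our starting point. It was
extended to many qubits and spins \cite{Jing13} and to the corresponding master
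equations \cite{Chen14,Chen17}. For other models there are hierarchies built on
the O-operator \cite{Li14,Luo15}, and methods that avoid it
\cite{Suess14,Tilloy17,Cai26}.

Much less is known in general. Corn, Jing and Yu \cite{Corn} expressed the
O-operator through the inverse of the stochastic propagator, assuming that the
inverse exists, and noted that the conditions for an exact solution were
unknown. Xu \emph{et al.}\ \cite{Xu14} gave a necessary condition for
termination: a repeated commutator $[L,\dots[L,H]\dots]$ of the coupling
operator with the Hamiltonian must vanish. This condition holds for every
nilpotent $L$, whatever the Hamiltonian, and we will see that it is not
sufficient. Here we prove the invertibility, determine the basis operators of
every model, and give a necessary and sufficient condition for termination. The
same condition turns out to be necessary for mere convergence of the series.

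Section~\ref{qsd} fixes the setting. Section~\ref{main} states the three
general theorems. Section~\ref{examples} applies them to high-spin,
multiple-transition and driven models, and gives a divergence theorem for a
fixed stationary bath. Section~\ref{conclusion} summarizes the results and
their limits. The proofs are in the appendices.

\section{Non-Markovian QSD Equation}\label{qsd}

The system has a Hilbert space $V$ of finite dimension $d\geq2$, and time runs
over $[0,T]$. With $\hbar=1$,
\begin{equation}
H_{\rm tot}=H(t)+f(t)\sum_k(g_k^*La_k^\da+{\rm h.c.})+\sum_k\om_ka_k^\da a_k ,
\end{equation}
and the field starts in its vacuum. The Hamiltonian $H(t)$ is continuous and
$L$ is any operator. The smooth switching function $f\geq0$ is a time-dependent
damping coefficient, as also allowed in Ref.~\cite{Jing12}. The correlation
function is
\begin{equation}
\al(t,s)=f(t)f(s)\al_0(t-s),\quad \al_0(\tau)=\!\int\! e^{-i\om\tau}dJ(\om),
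\end{equation}
where $J$ is a finite positive spectral measure. We take $\al_0$ H\"older
continuous, so that the noise has continuous paths.

A \emph{model} is a pair $(H,L)$, and a \emph{bath} is a pair $(f,\al_0)$.
Distances between baths are measured in the supremum norm. A bath is
\emph{stationary} if $f=1$. It is \emph{nondegenerate} if $f>0$ and $J$ has a
positive density on some interval. Lorentzian and Ohmic baths with $f=1$ have
both properties.

Write $\ze_t=z_t^*$ for the centered complex Gaussian noise with
$M[z_tz_s^*]=\al(t,s)$ and $M[z_tz_s]=0$. We use the interaction picture,
$L_t=U_t^\da LU_t$, where $U_t$ is generated by $H(t)$. The reduced state is
$\rho_t=M[|\psi_t\ra\la\psi_t|]$, where \cite{Diosi97,Diosi98}
\begin{equation}\label{qsd1}
\pa_t\psi_t=\ze_tL_t\psi_t-L_t^\da\int_0^tds\,\al(t,s)
\frac{\de\psi_t}{\de\ze_s}.
\end{equation}
The solution is $\psi_t=G_t(\ze)\psi_0$, with
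\begin{align}\non
G_t(\ze)=\cT\exp\Big[&\int_0^tds\,\ze_sL_s\\ \label{G}
&-\int_0^tdu\int_0^udv\,\al(u,v)L_u^\da L_v\Big].
\end{align}
Here $\cT$ orders each operator by its own time argument (see
Ref.~\cite{Diosi97}, and Theorem 2.1 of Ref.~\cite{Cai26}). The derivative
$\de/\de\ze_s$ inserts $L_s$ under $\cT$.

The series (\ref{G}) is dominated term by term by that of
\begin{equation}\label{bound}
\exp\Big[\|L\|\int_0^t|\ze_s|ds+\|L\|^2A_t\Big],
\end{equation}
where $A_t=\int_0^tdu\int_0^udv\,|\al(u,v)|$. So $G_t$ is defined for every
continuous path $\ze$ and every continuous complex kernel $\al$, and it is an
entire function of both. The same holds for
\begin{equation}
D_t(\ze)=\det G_t(\ze).
\end{equation}
We call a bath \emph{weak} if $\|L\|^2A_T<\ln2$. In that case
$\|G_t(0)-1\|<1$, so $D_t(0)\neq0$ for all $t$.

Where $D_t(\ze)\neq0$, the unique operator with
$\de\psi_t/\de\ze_s=O\psi_t$ for all $\psi_0$ is \cite{Corn}
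\begin{equation}\label{O}
O(t,s,\ze)=\frac{\de G_t}{\de\ze_s}\,G_t^{-1}.
\end{equation}
With $\bar O(t,\ze)=\int_0^tds\,\al(t,s)O(t,s,\ze)$, Eq.~(\ref{qsd1}) takes the
time-local form
\begin{equation}\label{qsd2}
\pa_t\psi_t=[\ze_tL_t-L_t^\da\bar O(t,\ze)]\psi_t .
\end{equation}
Differentiating with respect to $\ze_s$, $s<t$, gives the consistency condition
\begin{equation}\label{CC}
\pa_tO=[\ze_tL_t-L_t^\da\bar O,O]-L_t^\da\frac{\de\bar O}{\de\ze_s},
\end{equation}
with $O(s,s,\ze)=L_s$. The Schr\"odinger-picture O-operator is $U_tOU_t^\da$.

If $D_t(0)\neq0$, the \emph{noise expansion} \cite{Yu99} is the Taylor series
\begin{equation}\label{exp}
O=\sum_{n\geq0}O_n(t,s,\ze),\qquad \bar O=\sum_{n\geq0}\bar O_n(t,\ze),
\end{equation}
where the $n$th term is homogeneous of degree $n$ in $\ze$.

\section{Time-Local QSD Equations}\label{main}

\subsection{General Multilevel Model}

We will find that $D_t(\ze)$ usually has zeros. The existence of a time-local
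equation therefore depends on whether a trajectory meets one of them at some
time. Let $X$ be the support of the noise distribution in $C[0,T]$, and define
the deterministic set
\begin{equation}
\Sigma=\{t:\ D_t(\ze)=0\text{ for all }\ze\in X\}.
\end{equation}

\begin{theorem}\label{exist}
For every model and every bath, with probability one $G_t(\ze)$ is invertible
for all $t\notin\Sigma$ simultaneously. At these times Eq.~(\ref{qsd2}) holds
exactly, with a generator that is continuous in $t$. The set $\Sigma$ is
closed. It is empty for a weak bath, and finite if $H$, $f$ and $\al_0$ are
real-analytic on $[0,T]$.
\end{theorem}

The proof is in Appendix~\ref{appA}. By Cramer's rule, the O-operator of any
model is thus a ratio of two series that converge for every noise path.

The set $\Sigma$ cannot be dispensed with. A linear equation with an integrable
generator has an invertible propagator, so no such equation can describe all
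initial states from time $0$ up to a time in $\Sigma$. The familiar breakdown
of the time-local description of a strongly coupled two-level atom
\cite{Breuer} is of this kind.

\subsection{Basis Operators}

Let $\cL={\rm span}\{L_t:0\leq t\leq T\}$. For constant $H$ this is the span of
$L,[H,L],[H,[H,L]],\dots$. Products and commutators of operator spaces will
always mean linear spans. Define $\cM_0,\cM_1,\cM_2,\dots$ as the smallest
family of operator spaces such that, for all $i,j,n\geq0$,
\begin{equation}\label{rules}
\cL\subset\cM_1,\quad [\cM_i,\cM_j]\subset\cM_{i+j},\quad
\cL^\da\cM_{n+1}\subset\cM_n .
\end{equation}
These spaces do not depend on the bath.

\begin{theorem}\label{basis}
Let $H(t)$ be real-analytic, and fix $t\in(0,T]$ and $n\geq0$. The values of
$O_n(t,s,\ze)$, over all $s\leq t$, all continuous $\ze$ and all baths with
$D_t(0)\neq0$, span exactly $\cM_{n+1}$.
\end{theorem}

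The proof is in Appendix~\ref{appB}. The theorem removes the need to guess an
ansatz. A basis of $\cM_{n+1}$ suffices for the $n$th-order term, and no
smaller set works for all baths.

In particular, \emph{the O-operator is noise-free for all baths if and only if
$\cM_2=0$}. Indeed, if $\cM_2=0$, the family $\cM_0,\cM_1,0,0,\dots$ already
obeys Eq.~(\ref{rules}), so all higher spaces vanish.

\subsection{Models with Finite Noise Order}

We say that a model satisfies \emph{condition (S)} if there are a
time-independent orthogonal decomposition
\begin{equation}\label{S1}
V=V_{\rm d}\oplus V_0\oplus V_1\oplus\dots\oplus V_m
\end{equation}
and a normal operator $S$ on $V_{\rm d}$ such that, for all $t$,
\begin{equation}\label{S2}
L_t|_{V_{\rm d}}=S,\qquad L_tV_j\subset V_{j-1},\qquad V_{-1}=0 .
\end{equation}
Summands may be zero. On $V_{\rm d}$ the coupling is pure dephasing. On
$V_{\rm e}=\bigoplus_jV_j$ the index $j$ is an excitation number, and its sum
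with the number of field quanta is conserved.

If $L$ is nilpotent, then $S=0$. Condition (S) then says that the linear
equations $[K,L_t]=-L_t$ have a Hermitian solution $K$; the $V_j$ are the
eigenspaces of the integer part of $K$.

Under (S), $O=S$ on $V_{\rm d}$. On $V_{\rm e}$, the part $G^{(k)}$ of $G_t$ of
degree $k$ in $\ze$ contains $k$ more factors $L$ than $L^\da$. It therefore
lowers $j$ by $k$, and vanishes for $k>m$. The kernels
$K_k=\de^kG_t/\de\ze_{s_1}\cdots\de\ze_{s_k}|_{\ze=0}$ obey the closed linear
system
\begin{align}\non
\pa_tK_k(t;\mathbf s)&=-L_t^\da\int_0^tds\,\al(t,s)K_{k+1}(t;s,\mathbf s),\\
\label{lin}
K_{k+1}(t;t,\mathbf s)&=L_tK_k(t;\mathbf s),
\end{align}
with $\mathbf s=(s_1,\dots,s_k)$, $K_0(0)=1$ and $K_{m+1}=0$. These are the
auxiliary-state equations of Ref.~\cite{Cai26} at $\ze=0$. Put
$R=(G^{(0)})^{-1}$. Expanding the inverse in Eq.~(\ref{O}) gives
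\begin{equation}\label{closed}
O_n=\sum(-1)^r\frac{\de G^{(k_0)}}{\de\ze_s}R\,G^{(k_1)}R\cdots G^{(k_r)}R ,
\end{equation}
summed over $r\geq0$ and $k_i\geq1$ with $k_0+\dots+k_r=n+1$. Every term lowers
$j$ by $n+1$, so $O_n=0$ on $V_{\rm e}$ for $n\geq m$. This solves the
nonlinear coefficient equations of Refs.~\cite{Jing12,Jing13,Chen17} in terms
of linear ones. A linear lift of the coefficient equations is also used, for
two specific models, in Ref.~\cite{Chen26}.

Our main result is the converse. It rests on the determinant. Call $D_t$
\emph{multiplicative} if
\begin{equation}\label{mult}
D_t(\ze+\ze')D_t(0)=D_t(\ze)D_t(\ze')
\end{equation}
for all continuous $\ze,\ze'$. Under (S) the propagator is block triangular on
$V_{\rm e}$, with noise-free diagonal blocks. Hence
$D_t(\ze)=D_t(0)\exp(\tr L\int_0^t\ze_sds)$, which is multiplicative. Failure
of Eq.~(\ref{mult}) has the following consequence.

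\begin{lemma}\label{div}
Suppose that $D_u(0)\neq0$ for $u\leq t$ and that $D_t$ is not multiplicative.
Then $D_t$ has a zero, and
\begin{equation}\label{growth}
\limsup_{n\to\infty}\Big[\sup_{u\leq t}\|\bar O_n(u,\ze)\|\Big]^{1/n}>1
\end{equation}
for all $\ze$ in an open ball of $C[0,t]$. In a nondegenerate bath this ball
has positive probability.
\end{lemma}

\begin{theorem}\label{class}
For real-analytic $H(t)$ the following are equivalent.

{\rm(a)} The model satisfies condition (S).

{\rm(b)} There is an $r$ such that $O_n=0$ for all $n>r$ and all baths.

{\rm(c)} For every weak bath and every continuous $\ze$, the series
$\sum_n\bar O_n(t,\ze)$ converges uniformly in $t\in[0,T]$.

If they hold, one can take $r=d-2$. If moreover $H$ is constant, the summands
in Eq.~(\ref{S1}) can be chosen invariant under $H$.

If they fail, $D_T$ is not multiplicative for an open dense set of baths. In
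each nondegenerate bath of this set for which the expansion is defined on
$[0,T]$, it diverges with positive probability, in the sense of
Eq.~(\ref{growth}).
\end{theorem}

Both statements are proved in Appendix~\ref{appC}. There is thus no model whose
noise expansion is infinite and yet converges in all baths.

\section{Examples and Discussions}\label{examples}

\subsection{High-Spin and Ladder Models}

Consider
\begin{equation}
H=\sum_{j=1}^d\om_j|j\ra\la j|,\qquad L=\sum_{j=1}^{d-1}\ka_j|j\ra\la j+1|,
\end{equation}
with all $\ka_j\neq0$, and put $\ka_0=0$. By Eq.~(\ref{rules}), $\cM_n$ is
contained in the span of the $|j\ra\la j+n|$. Also $L^\da L\in\cM_0$, and
\begin{equation}\label{ladder}
[L^\da L,|j\ra\la j+1|]=(|\ka_{j-1}|^2-|\ka_j|^2)\,|j\ra\la j+1| .
\end{equation}

For spin $l$ we have $|\ka_j|^2=j(2l+1-j)$, and the eigenvalues $2j-2l-2$ in
Eq.~(\ref{ladder}) are distinct. Repeated commutators of $L^\da L$ with $L$
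therefore put each $|j\ra\la j+1|$ in $\cM_1$. Commutators of these put each
$|j\ra\la j+n|$ in $\cM_n$ for $n\geq1$. So all $l(2l+1)$ basis operators
listed in Ref.~\cite{Jing12} are needed, and the bound $r=d-2$ of
Theorem~\ref{class} is attained.

At the other extreme, suppose that $\cM_2=0$. Every element
$\sum_jb_j|j\ra\la j+1|$ of $\cM_1$ then commutes with $L$. This means
$b_j\ka_{j+1}=\ka_jb_{j+1}$, so $\cM_1=\mathbb CL$. Applied to $[H,L]$ and
$[L^\da L,L]$, it forces equally spaced levels and $|\ka_j|^2=j|\ka_1|^2$.
Conversely, for these parameters the family
$\mathbb CL^\da L,\mathbb CL,0,\dots$ obeys Eq.~(\ref{rules}). The truncated
harmonic oscillator is therefore the only ladder that is noise-free in all
baths.

\subsection{Multiple Transition and Driven Models}

The driven four-level atom and the two-band atoms of Ref.~\cite{Jing12} satisfy
(S) with $m=1$, which explains why they are noise-free. More generally,
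Eq.~(\ref{closed}) covers any number of bands, with arbitrary driving and
interactions inside each band, provided that $L$ leads from each band to the
next lower one.

Reference~\cite{Jing12} proposed two conditions for a noise-free O-operator:
no driven transition occurs in $L$, and $L$ contains no cycle. These are not
sufficient in general, even for finite order. Take $L=|1\ra\la2|$ and a
constant $H$ that couples $1\leftrightarrow3$ and $3\leftrightarrow2$ only.
Both conditions hold, and so does the commutator condition of
Ref.~\cite{Xu14}. By Theorem~\ref{class}, termination requires a Hermitian $K$
with $[K,H]=0$ and $[K,L]=-L$. Such a $K$ commutes with $LL^\da=|1\ra\la1|$ and
$L^\da L=|2\ra\la2|$, so it is diagonal. Then $[K,H]=0$ makes it a multiple of
the identity, which contradicts $[K,L]=-L$.

For two basic families we can drop both the switching function and the
restriction to generic baths.

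\begin{theorem}\label{fixed}
Fix any stationary bath with $\al_0(0)>0$, and let $H$ be constant. Let $q(t)$
be the coefficient of $w^2$ in $\ln D_t$ on the constant path $\ze_s=w$.

{\rm(i)} If $L=L^\da$ and $[H,L]\neq0$, then
\begin{equation}\label{q1}
q(t)=\frac{\al_0(0)}{720}\tr\big([L,[H,L]]^2\big)\,t^6+o(t^6).
\end{equation}

{\rm(ii)} If $H=\om J_z+\Omega J_x$ with $\Omega\neq0$, and $L=J_-$, for any
spin $l\geq1/2$, then
\begin{equation}\label{q2}
q(t)=\frac{\al_0(0)\Omega^2}{540}\,l(l+1)(2l+1)\,t^6+o(t^6).
\end{equation}

In both cases the leading coefficient is positive, and Lemma~\ref{div} applies
at every sufficiently small $t>0$.
\end{theorem}

The proof is in Appendix~\ref{appD}. Case (i) includes the spin-boson model,
whose expansion was known to be infinite \cite{Xu14}. Case (ii) includes
resonance fluorescence, in the frame rotating with the drive. An arbitrarily
weak transverse field thus turns the terminating expansion of the high-spin
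model into one that diverges with positive probability, for instance in every
Lorentzian bath.

The divergence comes from $G_t^{-1}$ alone, since $\psi_t$ and $O\psi_t$ are
entire in the noise. It does not affect methods that propagate derivatives of
the state \cite{Suess14,Cai26}. Nor does it rule out accurate low-order
truncations \cite{Li14,Luo15}, because the divergent paths may be rare. It does
show that Eq.~(\ref{O}), and not the series (\ref{exp}), must serve as the
exact O-operator.

\section{Conclusion}\label{conclusion}

Every finite-level model has an exact time-local QSD equation, valid almost
surely away from a deterministic set of times. For analytic driving,
Eq.~(\ref{rules}) gives its minimal basis operators. The models solvable by a
terminating O-operator in all baths are exactly the orthogonal sums of
dephasing and excitation-conserving models, and Eqs.~(\ref{lin}) and
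(\ref{closed}) solve all of them. For the remaining models the noise expansion
generically diverges.

The necessity statements in Theorems~\ref{basis} and \ref{class} use the
freedom to switch the coupling in time. Theorem~\ref{fixed} removes this
freedom for two families, but we have not proved that stationary baths alone
force condition (S) for every model. We also have no quantitative lower bound
on the probability of divergence, and we have not treated several independent
baths.

\appendix

\section{Proof of Almost-Sure Invertibility}\label{appA}

The idea is that the zeros of $D_t$ have real codimension two, whereas time
supplies only one parameter. Multiple zeros require some care.

A continuous Gaussian process has an expansion $\ze=\sum_j\eta_jh_j$ that
converges uniformly with probability one \cite{Bogachev}. Here the $\eta_j$ are
independent standard complex Gaussian variables, and the $h_j$ are continuous
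functions whose closed complex span is $X$. Let $\pa_j$ be the complex
derivative in the direction $h_j$. By Eqs.~(\ref{qsd1})--(\ref{bound}) and
Cauchy's formula, $D_t(\ze)$ and all its derivatives
$\pa_{j_1}\cdots\pa_{j_k}D_t(\ze)$ are continuously differentiable in
$(t,\ze)$.

Suppose that $\ze\in X$, $t\notin\Sigma$ and $D_t(\ze)=0$. Some derivative
$\pa_{j_1}\cdots\pa_{j_k}D_t(\ze)$ is nonzero. Otherwise $D_t$ would vanish on
$\ze+{\rm span}\{h_j\}$, and by continuity on $X$. Choose such a derivative
with $k\geq1$ minimal, and put $F=\pa_{j_2}\cdots\pa_{j_k}D$. Then
\begin{equation}\label{simple}
F_t(\ze)=0,\qquad \pa_{j_1}F_t(\ze)\neq0 .
\end{equation}
There are countably many index strings. It is therefore enough to show, for
each string, that the event ``Eq.~(\ref{simple}) holds for some $t$'' has
probability zero. The event is measurable, since imposing
$|\pa_{j_1}F_t|\geq1/p$ makes it closed for each integer $p$.

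Fix all $\eta_j$ except $\eta=\eta_{j_1}$. By the implicit function theorem,
the solutions $(t,\eta)$ of Eq.~(\ref{simple}) lie on countably many $C^1$
curves $\eta=\eta(t)$. The images of these curves have zero area in the complex
plane. Since $\eta$ has a density, Fubini's theorem gives probability zero.
Equation~(\ref{qsd2}) and the continuity of its generator now follow from
Eq.~(\ref{O}).

The set $\Sigma$ is closed by continuity. Because $0\in X$, it is contained in
$\{t:D_t(0)=0\}$, which is empty for a weak bath. If $H$, $f$ and $\al_0$ are
analytic, rescale all integration variables in Eq.~(\ref{G}) by $t$. The series
then converges uniformly for $t$ in a complex neighborhood of $[0,T]$. Thus
$D_t(0)$ is analytic in $t$. It equals $1$ at $t=0$, so it has finitely many
zeros in $[0,T]$. This proves Theorem~\ref{exist}.

\section{Proof for the Basis Operators}\label{appB}

We use the following fact twice. Equation~(\ref{closed}) is valid for any
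model, and each term has at most $n+1$ factors $R$. Hence $D_t(0)^{n+1}O_n$ is
an entire function of the kernel $\al$.

\emph{(i) $O_n$ lies in $\cM_{n+1}$.} Replace $\al$ by $\lambda\al$. For small
$\lambda$, write $O_n=\sum_k\lambda^kO_{n,k}$ and
$\bar O_n=\sum_k\lambda^k\bar O_{n,k}$. Then $\bar O_{n,0}=0$, and
$\bar O_{n,k}$ is an integral of $O_{n,k-1}$. Equation~(\ref{CC}) becomes
\begin{align}\non
\pa_tO_{n,k}={}&\ze_t[L_t,O_{n-1,k}]
-L_t^\da\frac{\de\bar O_{n+1,k}}{\de\ze_s}\\
&-\sum_{n'=0}^n\sum_{k'=1}^k[L_t^\da\bar O_{n',k'},O_{n-n',k-k'}],
\end{align}
with $O_{-1,k}=0$. The initial value at $t=s$ is $L_s$ for $n=k=0$, and zero
otherwise. Use induction on $k$, and for fixed $k$ on $n$. The three terms on
the right lie in $[\cM_1,\cM_n]$, $\cL^\da\cM_{n+2}$ and
$[\cM_{n'},\cM_{n-n'+1}]$. All of these are contained in $\cM_{n+1}$. So
$O_n\in\cM_{n+1}$ for small $\lambda$. Since $D_t(0)^{n+1}O_n$ is entire in
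$\lambda$, the same holds at $\lambda=1$.

\emph{(ii) Pulse sequences.} A pulse sequence is a list of sites
$j=1,\dots,N$. Each site has a time $\tau_j\in(0,t)$ and is marked as either
emitting or absorbing. The times need not be increasing or distinct. Define
\begin{equation}\label{g}
g(w,a)=\cT'\exp\Big[\sum_jw_jL_{\tau_j}
+\sum_{i>j}a_{ij}L_{\tau_i}^\da L_{\tau_j}\Big].
\end{equation}
Here $j$ runs over emitting sites and $i$ over absorbing sites, and $w_j$ and
$a_{ij}$ are complex. The symbol $\cT'$ places higher site labels to the left.
We claim that the following hold for every pulse sequence.

(P1) Suppose that all values of $O_n(t,s,\ze)$, for all baths, lie in a space
$\cU$. Then, for every vector $c$, all Taylor coefficients of
$(c\cdot\pa_wg)g^{-1}$ of degree $n$ in $w$ lie in $\cU$.

(P2) Suppose that $D_t$ is multiplicative for all baths. Then
$\det g(\cdot,a)$ satisfies Eq.~(\ref{mult}) in $w$ for every $a$.

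First assume that $\tau_1<\dots<\tau_N$ and that the differences
$\tau_i-\tau_j$, $i>j$, are distinct. Given $a$, choose a real linear
combination $\beta(\tau)$ of functions $e^{-i\om\tau}$, $\om>0$, as follows. It
equals $-a_{ij}$ at $\tau_i-\tau_j$ for the pairs occurring in Eq.~(\ref{g}).
It vanishes at the other positive differences and at $\tau=0$. Such a $\beta$
exists because $1$, $\cos\om(\tau_i-\tau_j)$ and $\sin\om(\tau_i-\tau_j)$ are
linearly independent functions of $\om>0$. Write $\beta=\beta_+-\beta_-$, where
$\beta_\pm$ have nonnegative coefficients.

Let $\phi_j\geq0$ be smooth bumps of unit integral around the $\tau_j$. Put
$f=\sum_j\phi_j$, summed over all sites, and $\ze=\sum_jw_j\phi_j$. For
$\lambda_\pm\geq0$, the pair $(f,\lambda_+\beta_++\lambda_-\beta_-)$ is a bath,
and it is weak for small $\lambda_\pm$. Both $D_t(0)^{n+1}O_n$ and the two
sides of Eq.~(\ref{mult}) are entire in $\lambda_\pm$. So the hypothesis
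$D_t(0)^{n+1}O_n\in\cU$, or Eq.~(\ref{mult}), extends to $\lambda_\pm=\pm1$.

Now shrink the bumps. By Eq.~(\ref{bound}) and dominated convergence,
$G_t(\ze)\to g(w,a)$ locally uniformly in $w$. This gives (P2). It also gives
(P1) for $a$ near zero, where $\det g(0,a)\neq0$, because
\begin{equation}
(c\cdot\pa_wG_t)G_t^{-1}=\int_0^tds\sum_jc_j\phi_j(s)\,O(t,s,\ze).
\end{equation}

Finally, each Taylor coefficient of $g$ is a fixed polynomial in the
$L_{\tau_j}$ and $L_{\tau_j}^\da$, so it is real-analytic in
$(\tau_1,\dots,\tau_N)$. We have proved (P1) and (P2) on an open set of times.
They therefore hold on all of $(0,t)^N$.

\emph{(iii) Realizing the rules.} Call an operator $Y$ \emph{$n$-realizable} if
some pulse sequence satisfies
\begin{equation}\label{real}
g\equiv1+\xi_1\cdots\xi_n\,\mu_1\cdots\mu_k\,Y,\qquad n+k\geq1,
\end{equation}
after the $w_j$ are replaced by linear forms in variables $\xi_1,\dots,\xi_n$
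and the $a_{ij}$ by linear forms in variables $\mu_1,\dots,\mu_k$. The sign
$\equiv$ means equality of power series up to terms containing the square of a
variable. There are three constructions.

First, one emitting site with $w_1=\xi_1$ shows that $L_\tau$ is
$1$-realizable.

Second, let $Y$ be $n$-realizable and $Y'$ be $n'$-realizable, in disjoint sets
of variables. Write Eq.~(\ref{real}) as $1+\epsilon Y$ and $1+\epsilon'Y'$.
Changing the sign of one variable gives $1-\epsilon Y$ or $1-\epsilon'Y'$.
Concatenating sequences, with $a_{ij}=0$ between them, multiplies their
functions $g$. Since
\begin{align}\non
&(1+\epsilon Y)(1+\epsilon'Y')(1-\epsilon Y)(1-\epsilon'Y')\\
&\qquad\equiv1+\epsilon\epsilon'[Y,Y'],
\end{align}
the commutator $[Y,Y']$ is $(n+n')$-realizable.

Third, let $Y$ be $(n+1)$-realizable. Write $w=w'+\xi_{n+1}c$, with $w'$
independent of $\xi_{n+1}$. Append an absorbing site $N+1$ with time $\tau$.
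Set $a_{N+1,j}=\mu c_j$ with a new variable $\mu$, and replace $w$ by $w'$. By
Eq.~(\ref{g}), the new sequence has
\begin{align}\non
g_{\rm new}&\equiv g(w',a)+\mu L_\tau^\da\,(c\cdot\pa_wg)(w',a)\\
&\equiv1+\xi_1\cdots\xi_n\,\mu_1\cdots\mu_k\mu\,L_\tau^\da Y .
\end{align}
So $L_\tau^\da Y$ is $n$-realizable.

By analyticity, the $L_\tau$ with $0<\tau<t$ span $\cL$. The spans of the
$n$-realizable operators thus obey Eq.~(\ref{rules}), and so they contain the
spaces $\cM_n$.

\emph{(iv) Conclusion.} Let $\cU$ be the span of the values of $O_n$, and let
$Y$ be $(n+1)$-realizable. With $w'$ and $c$ as above,
\begin{equation}
(c\cdot\pa_wg)g^{-1}\big|_{w=w'}\equiv\xi_1\cdots\xi_n\,\mu_1\cdots\mu_k\,Y .
\end{equation}
By (P1), $Y\in\cU$. Hence $\cM_{n+1}\subset\cU$. Together with step (i), this
proves Theorem~\ref{basis}.

\section{Proof of the Classification}\label{appC}

\subsection{Proof of Lemma~\ref{div}}

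Suppose that $D_t$ has no zero. Then $\ln D_t(w\ze+w'\ze')$ is entire in
$(w,w')\in\mathbb C^2$. By Eq.~(\ref{bound}), its real part is at most
$C(1+|w|+|w'|)$. The Borel--Carath\'eodory inequality shows that it is affine,
and Eq.~(\ref{mult}) follows. So a non-multiplicative $D_t$ has a zero
$\ze^0$.

The function $w\mapsto D_t(2w\ze^0)$ vanishes at $w=1/2$ but not at $w=0$. By
Rouch\'e's theorem, $w\mapsto D_t(w\ze)$ has a zero in $|w|<1$ for every $\ze$
in some ball around $2\ze^0$. For small $|w|$, Liouville's formula applied to
Eq.~(\ref{qsd2}) gives
\begin{align}\non
\ln D_t(w\ze)={}&w\tr L\int_0^t\ze_udu\\ \label{liouville}
&-\sum_nw^n\int_0^tdu\,\tr[L_u^\da\bar O_n(u,\ze)].
\end{align}
If Eq.~(\ref{growth}) failed, the right side would be analytic in $|w|<1$. Then
$D_t(w\ze)$ would be its exponential and would have no zero there. So
Eq.~(\ref{growth}) holds on the ball.

It remains to show that the support of the noise is all of $C[0,t]$ in a
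nondegenerate bath. The support is a closed complex subspace. If a complex
measure $\nu$ on $[0,t]$ annihilates it, then
\begin{equation}
0=M\Big|\int\ze\,d\nu\Big|^2
=\int dJ(\om)\Big|\int e^{i\om s}f(s)d\nu(s)\Big|^2 .
\end{equation}
The inner integral is entire in $\om$ and vanishes on an interval, so it
vanishes identically. Hence $f\nu=0$ and $\nu=0$. The Hahn--Banach theorem
completes the proof.

\subsection{Multiplicativity Implies Condition (S)}

Assume that $H(t)$ is analytic and that $D_T$ is multiplicative for all baths.
We derive (S) in five steps.

\emph{(i) The spaces $\cM_n$ with $n\geq2$ are traceless.} Let $Y$ be
$n$-realizable. Split the linear forms $w_j$ into the part containing $\xi_1$
and the rest, and apply (P2) to this splitting. By Eq.~(\ref{real}), $g\equiv1$
when either part is set to zero. Hence $\det g\equiv1$. But
$\det g\equiv1+\xi_1\cdots\xi_n\mu_1\cdots\mu_k\tr Y$, so $\tr Y=0$.

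\emph{(ii) An enlarged space of coupling operators.} Define
\begin{equation}
\cP=\{A\in\cM_1:\ A^\da\cM_{n+1}\subset\cM_n\text{ for all }n\geq0\}.
\end{equation}
This linear space contains $\cL$. We claim that
\begin{equation}\label{triple}
[\cP^\da\cP,\cP]\subset\cP .
\end{equation}
Let $A,B,C\in\cP$ and $Q=A^\da B$. Both $Q$ and $Q^\da=B^\da A$ lie in $\cM_0$.
Thus $[Q,C]\in\cM_1$. For $Y\in\cM_{n+1}$,
\begin{equation}
[Q,C]^\da Y=C^\da[Q^\da,Y]+[C^\da Y,Q^\da]\in\cM_n .
\end{equation}
This proves Eq.~(\ref{triple}).

\emph{(iii) $\cP$ generates a nilpotent Lie algebra.} Put $\cP_1=\cP$ and
$\cP_{n+1}=[\cP,\cP_n]$, so that $\cP_n\subset\cM_n$. An element $Z\in\cP_k$ is
a sum of products of $k$ elements of $\cP$. Therefore
$Z^\da\cP_n\subset\cM_{n-k}$ for $n\geq k$. By step (i),
\begin{equation}
\tr(Z^\da Y)=0\quad\text{for }Z\in\cP_k,\ Y\in\cP_n,\ n\geq k+2 .
\end{equation}
So $\cP_1,\cP_3,\cP_5,\dots$ are mutually orthogonal in the Hilbert--Schmidt
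inner product. The operator space has finite dimension, so one of them is zero,
and then all later $\cP_n$ are zero. The Lie algebra $\fn=\sum_n\cP_n$
generated by $\cP$ is thus nilpotent.

\emph{(iv) The dephasing part.} For a linear form $\chi$ on $\fn$, let
\begin{equation}
E_\chi=\{v\in V:\ Bv=\chi(B)v\text{ for all }B\in\fn\}.
\end{equation}
We use two standard facts about Lie algebras of complex matrices. First, an
operator $Q$ with $[Q,\fn]\subset\fn$ leaves every $E_\chi$ invariant
(Ref.~\cite{FH}, Lemma 9.13). Second, a finite-dimensional module of a
nilpotent Lie algebra is a direct sum of submodules, on each of which the
algebra acts by triangular matrices with a single diagonal value $\chi(B)$
(Ref.~\cite{Jacobson}, Chap.~II). Each such submodule contains a nonzero vector
of $E_\chi$.

Let $E_\chi\neq0$ with $\chi\neq0$. Since $\chi$ vanishes on commutators, there
is a $B\in\cP$ with $\chi(B)\neq0$. For $A\in\cP$, Eq.~(\ref{triple}) gives
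$[A^\da B,\fn]\subset\fn$. By the first fact, for $v\in E_\chi$,
\begin{equation}
A^\da v=\chi(B)^{-1}A^\da Bv\in E_\chi .
\end{equation}
So $E_\chi$ is invariant under both $A$ and $A^\da$, and $A^\da$ acts on it as
$\chi(A)^*$. It follows that different spaces of this kind are orthogonal. Let
$V_{\rm d}$ be their sum and $V_{\rm e}=V_{\rm d}^\perp$. Both are invariant
under $\cP$ and $\cP^\da$.

On $E_\chi$, the operator $L_t$ is the scalar $\chi(L_t)$. This scalar is
continuous in $t$ and is an eigenvalue of $L$, so it is constant. Hence
$L_t|_{V_{\rm d}}$ is a fixed normal operator $S$.

The space $V_{\rm e}$ contains no nonzero vector of any $E_\chi$ with
$\chi\neq0$. By the second fact, $\fn$ is strictly triangular on $V_{\rm e}$ in
a suitable basis.

\emph{(v) The excitation number.} If $V_{\rm e}=0$, take $m=0$. Otherwise put
$W_0=V_{\rm e}$ and $W_{j+1}=\cP W_j$. These spaces decrease strictly until
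$W_{m+1}=0$, with $m\leq d-1$. Each $W_j$ is invariant under every
$Q\in\cP^\da\cP$. This follows by induction from $QCv=[Q,C]v+CQv$ and
Eq.~(\ref{triple}). Therefore
\begin{equation}\label{raise}
\cP^\da W_{j+1}=\cP^\da\cP W_j\subset W_j .
\end{equation}
Let $V_{m-j}$ be the orthogonal complement of $W_{j+1}$ in $W_j$. Take
$v\in V_{m-j}$ and $A\in\cP$. Then $Av\in W_{j+1}$. For $v'\in W_{j+2}$,
Eq.~(\ref{raise}) gives $\la v'|Av\ra=\la A^\da v'|v\ra=0$. Thus
$Av\in V_{m-j-1}$. Since $L_t\in\cP$, condition (S) holds.

If $H$ is constant, conjugation by $e^{iHt}$ preserves $\cL$, and hence the
$\cM_n$ and $\cP$. The spaces $V_{\rm d}$ and $W_j$ are determined by $\cP$, so
they are invariant under $e^{iHt}$. The same is then true of the $V_j$.

\subsection{Proof of Theorem~\ref{class}}

Equation~(\ref{closed}) shows that (a) implies (b), with $r=\max(m-1,0)$. Under
(a), $D_T$ is multiplicative for all baths, so we may use the decomposition
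just constructed. It has $m\leq d-1$, which gives $r\leq d-2$, and it is
invariant under a constant $H$. Clearly (b) implies (c).

Suppose that (a) fails. By the preceding subsection, there are a bath and paths
$\ze,\ze'$ for which Eq.~(\ref{mult}) fails at time $T$. Join any other bath to
this one by a straight segment in $(f,\al_0)$. Every point of the segment is a
bath. The difference of the two sides of Eq.~(\ref{mult}) is entire in the
segment parameter and not identically zero, so it vanishes at only finitely
many points of the segment. The baths with non-multiplicative $D_T$ are
therefore dense. By continuity they form an open set.

Lemma~\ref{div} now gives the last assertion of the theorem. The weak baths
form a nonempty open set, so one of them has non-multiplicative $D_T$. For that
bath Eq.~(\ref{growth}) contradicts (c). Hence (c) implies (a).

\section{Proof for a Fixed Stationary Bath}\label{appD}

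Replace $\al$ by $\lambda\al$, and let $q_k(t)$ be the coefficient of
$w^2\lambda^k$ in $\ln D_t$. By Eq.~(\ref{bound}), there is a $c>0$ such that
$\|G_t-1\|\leq1/2$ whenever $|w|t\leq c$ and $|\lambda|t^2\leq c$. Cauchy's
estimate gives $|q_k|\leq C(t/c)^2(t^2/c)^k$. For small $t$ we therefore have
$q=\sum_kq_k$ and $\sum_{k\geq3}q_k=O(t^8)$. Also $q_0=0$, by
Eq.~(\ref{liouville}).

The coefficient $q_2$ is a finite sum of sixfold time integrals of traces of
products of the $L_u$ and $L_u^\da$. Replacing every $L_u$ by $L$ changes it by
$O(t^7)$. After this replacement we have the model with $H=0$, which satisfies
(S) in both cases. Its $\ln D_t$ is affine in $w$ for all small $\lambda$.
Hence $q_2=O(t^7)$.

For $q_1$, iterate Eq.~(\ref{CC}) twice at $\lambda=0$ and insert the result in
Eq.~(\ref{liouville}). This gives
\begin{align}\label{qone}
q_1&=-\int\al_0(u-v)\,\Phi\;dv\,ds_2\,ds_1\,du,\\ \non
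\Phi&=\tr\big(L_u^\da[L_{s_1},[L_{s_2},L_v]]\big),
\end{align}
integrated over $0<v<s_2<s_1<u<t$. Introduce the gaps $x=s_2-v$, $y=s_1-s_2$
and $x'=u-s_1$. Over this region, a product of two different gaps integrates to
$t^6/720$, and the square of a gap integrates to $2t^6/720$.

\emph{Case (i).} Put $B=[L,[H,L]]$, which is Hermitian. From
$L_u=L+iu[H,L]+O(t^2)$ we get $[L_u,L_s]=i(s-u)B+O(t^2)$. Therefore
\begin{equation}
\Phi=\tr\big([L_u,L_{s_1}][L_{s_2},L_v]\big)=-xx'\tr B^2+O(t^3).
\end{equation}
Inserting this in Eq.~(\ref{qone}) gives Eq.~(\ref{q1}). Moreover,
$\tr(HB)=\tr([H,L]^2)<0$, because $[H,L]$ is anti-Hermitian and nonzero. So
$B\neq0$ and $\tr B^2>0$.

\emph{Case (ii).} Write $L_u=\mathbf n_u\cdot\mathbf J$. The vector
$\mathbf n_u$ is a rotation of $\mathbf n_0=(1,-i,0)$, so
$\mathbf n_u\cdot\mathbf n_u=0$ in the bilinear scalar product. From
$i[H,J_-]=-i\om J_-+i\Omega J_z$ we get
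$\dot{\mathbf n}_0\cdot\dot{\mathbf n}_0=-\Omega^2$. Hence
\begin{equation}
\mathbf n_u\cdot\mathbf n_s=-\tfrac12(\mathbf n_u-\mathbf n_s)^2
=\tfrac12\Omega^2(u-s)^2+O(t^3).
\end{equation}
The angular momentum commutation relations give
\begin{align}\non
[L_{s_1},[L_{s_2},L_v]]&=(\mathbf n_{s_1}\!\cdot\mathbf n_{s_2})L_v
-(\mathbf n_{s_1}\!\cdot\mathbf n_v)L_{s_2}\\
&=-\tfrac12\Omega^2(x^2+2xy)J_-+O(t^3).
\end{align}
Thus $q_1=\al_0(0)\Omega^2\tr(J_+J_-)\,t^6/360+o(t^6)$. With
$\tr(J_+J_-)=\frac23l(l+1)(2l+1)$, this is Eq.~(\ref{q2}).

For small $t$ we have $D_u(0)\neq0$ for all $u\leq t$. If $D_t$ were
multiplicative, $\ln D_t$ would be affine in $w$, and $q(t)$ would vanish. So
the hypotheses of Lemma~\ref{div} hold, and Theorem~\ref{fixed} is proved.

\end{document}
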